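\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\ov}{\overline}

\begin{document}

\title{Hessian estimates for the special Lagrangian equation\\ by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The interior Hessian estimates for the special Lagrangian equation, for convex solutions and for critical and supercritical phases, are derived from one application of the maximum principle to the first order Taylor remainder of the solution. The proof needs no Jacobi inequality, mean value inequality, partial regularity, or compactness. The bound is explicit and independent of the phase.
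\end{abstract}

\section{Introduction}

\noindent
\textbf{The integral proofs}

Interior Hessian estimates for the special Lagrangian equation \eqref{slag} are due to Chen-Warren-Yuan \cite{CWY09} for convex solutions, and to Warren-Yuan \cite{WY09a,WY09b,WY10} and Wang-Yuan \cite{WY14} for critical and supercritical phases. They fail for general solutions of subcritical phase \cite{NV10,WY13}. In higher dimensions, the proofs differentiate the equation twice to find a Jacobi inequality, then integrate it over the minimal graph $(x,Du)$ with the Michael-Simon inequalities. C.~Li \cite{L19} later gave a compactness proof for strictly supercritical phases.

\medskip
\noindent
\textbf{The doubling proof}

Shankar \cite{S24} replaced the integration by a pointwise calculation in the style of Korevaar \cite{K87}; see also Fung \cite{F25}. That argument starts from the same Jacobi inequalities and uses them to carry a Hessian bound from a small ball to a large one. The small ball is found by compactness, an Alexandrov theorem \cite{CT05}, and Savin's small perturbation theorem \cite{S07}. The resulting constant is not explicit.

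\medskip
\noindent
\textbf{What is proved here}

We reprove the three theorems of \cite{S24}. The two main ones, for convex solutions and for critical or supercritical phases, come from a single short calculation, in which the equation is differentiated once. Apart from calculus and linear algebra, it uses only the convexity of the level set of the equation, which we also prove. The third theorem has a Jacobi inequality as a hypothesis. We deduce it separately from the weak Harnack inequality.

\medskip
\noindent
\textbf{A two-point approach}

We maximize, over both $x$ and $y$, the function
\begin{equation}\label{Psi}
\Psi(x,y)=u(y)-u(x)-Du(x)\cdot(y-x)-r\big(\omega(r)+t|y|^2\big),\qquad r=|y-x|,
\end{equation}
where $\omega$ is a logarithm. For fixed $y$, the Taylor remainder in \eqref{Psi} is the Guan-Qiu function \cite{GQ19} that enters the cutoff of \cite{S24}. Here it takes the place of the Hessian itself.

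Two-point maximum principles have a long history; see Ishii-Lions \cite{IL90} and Andrews-Clutterbuck \cite{AC11}. Li-Wei \cite{LW26} used one to obtain a gradient estimate for \eqref{slag} with subcritical phase in dimension three.

The closest work is by Hung-Liu-Trudinger \cite{HLT26}. They prove Hessian estimates for the $\sigma_2$ and Monge-Amp\`ere equations with a three-point function. They also describe an earlier paper of theirs, which we have not seen, that treats these two equations with a two-point function and one differentiation. Their results include \eqref{slag} for $n=3$ and $\Theta=\pi/2$, where it reads $\sigma_2=1$. The logarithmic profile, the localization weighted by the distance, and the use of translations and of variations along the chord all appear in \cite{HLT26}. Up to normalization, \eqref{Psi} is the limit of their function as two of the three points merge, with the localization at the merged point deleted.

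\medskip
\noindent
\textbf{The new ingredients}

Two observations make the method short for \eqref{slag}. First, since only $y$ is localized, the chord $y-x$ at a maximum of $\Psi$ is an exact eigenvector of $D^2u(x)$. The calculation is therefore diagonal. Second, the concavity of $\omega$ makes the angle $\arctan u_{11}$ in the chord direction smaller at $y$ than at $x$. The total phase is the same at both points, so the lost angle reappears in the other $n-1$ directions. Lemma \ref{lem:transfer} shows that it pays for the localization there, however degenerate the linearized operator is.

\section{Statement of results}

Let $n\ge2$. We consider smooth solutions of
\begin{equation}\label{slag}
\sum_{i=1}^n\arctan\lambda_i(D^2u)=\Theta,
\end{equation}
where $\lambda_i$ are the eigenvalues and $\Theta\in(-n\pi/2,n\pi/2)$ is constant. Throughout, $|D^2u|$ is the operator norm and
$$
L=1+2\|Du\|_{L^\infty(B_1)}.
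$$

\begin{thm}[Convex solutions]\label{thm:convex}
Every smooth convex solution of \eqref{slag} on $B_2$ satisfies
\begin{equation}\label{est}
|D^2u(0)|\le 8L\exp(136\,nL^2).
\end{equation}
\end{thm}

\begin{thm}[Critical and supercritical phases]\label{thm:crit}
If $\Theta\ge(n-2)\pi/2$, then every smooth solution of \eqref{slag} on $B_2$ satisfies \eqref{est}.
\end{thm}

For the third result, let $g=I+(D^2u)^2$ be the metric of the graph $(x,Du)$. Let $a$ be a positive smooth function on symmetric matrices which is proper, meaning that its sublevel sets are bounded.

\begin{thm}[Semiconvex solutions with a Jacobi inequality]\label{thm:semi}
Suppose a smooth solution of \eqref{slag} on $B_2$ satisfies $D^2u\ge-KI$ for some $K>0$, and that $a=a(D^2u)$ satisfies $\Delta_ga\ge2|\nabla_ga|^2/a$. Then
$$
|D^2u(0)|\le C(n,L,K,a).
$$
\end{thm}

\begin{rem}
The explicit bounds in \cite{CWY09} and \cite{WY14} are also exponential. The power in the exponent is $3n-2$ in the former, and $2n-2$ in the latter, or $2n-4$ at the critical phase. Exponential growth in $L$ cannot be avoided in general \cite{MS25}. We do not know whether $L^2$ in \eqref{est} can be replaced by $L$ in all dimensions, as it can for $n=2$ \cite{WY09b}.
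\end{rem}

\section{Preliminaries}

\textbf{1. Notation.} Subscripts on $u$ denote partial derivatives. Eigenvalues are \emph{not} ordered. For $\nu\in\re^n$, we put $f(\nu)=\sum_i\arctan\nu_i$.

\medskip
\noindent
\textbf{2. The linearized equation.} Differentiating \eqref{slag} in $x_k$ gives $g^{ij}u_{ijk}=0$, summed over $i,j$. At a point where $D^2u=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, the case $k=1$ is
\begin{equation}\label{lin}
\sum_{i=1}^n\frac{u_{1ii}}{1+\lambda_i^2}=0.
\end{equation}
The graph $(x,Du)$ is minimal \cite{HL82}, so $\Delta_g=g^{ij}\pd_{ij}$. This last fact is used only for Theorem \ref{thm:semi}.

\medskip
\noindent
\textbf{3. Convexity of the level set.} The next lemma is due to Yuan \cite{Y06}. Our proof uses the concavity of the cotangent of a sum of angles, which is familiar from the deformed Hermitian-Yang-Mills equation; see \cite{C21}.

\begin{lemma}\label{lem:convex}
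For $(n-2)\pi/2\le\Theta<n\pi/2$, the set $\Gamma=\{\nu\in\re^n:f(\nu)\ge\Theta\}$ is convex. Its points satisfy $\nu_i+\nu_j\ge0$ for $i\ne j$.
\end{lemma}

\begin{proof}
Write $\nu_i=\cot\phi_i$ with $\phi_i\in(0,\pi)$. Then $\Gamma=\{\phi_1+\dots+\phi_n\le\alpha\}$, where $\alpha=n\pi/2-\Theta\in(0,\pi]$. On $\Gamma$ we have $\phi_i\le\pi-\phi_j$, which is the second claim.

Let $U_k=\{\nu\in\re^n:\phi_1+\dots+\phi_k<\pi\}$, and let $c_k=\cot(\phi_1+\dots+\phi_k)$ on $U_k$. Then $U_1=\re^n$, $c_1=\nu_1$, and
$$
U_{k+1}=\{\nu\in U_k:c_k+\nu_{k+1}>0\},\qquad c_{k+1}=H(c_k,\nu_{k+1}),
$$
where
$$
H(p,q)=\frac{pq-1}{p+q}=q-\frac{1+q^2}{p+q}.
$$
On $\{p+q>0\}$, the function $H$ increases with $p$. It is also concave there, because $(1+q^2)/s$ is convex in $(q,s)$ for $s>0$. By induction, each $U_k$ is convex and each $c_k$ is concave. Finally, $\Gamma=\{\nu\in U_n:c_n\ge\cot\alpha\}$ if $\alpha<\pi$, and $\Gamma=\ov{U_n}$ if $\alpha=\pi$.
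\end{proof}

\noindent
\textbf{4. Transfer of angle.} This is the only place where the convexity of $u$ or the size of the phase enters the two-point argument. Shifting a point and then using a supporting plane, as in case (ii), is in the spirit of the subsolution argument of \cite{Sz18}.

\begin{lemma}\label{lem:transfer}
Let $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and $B$ be symmetric matrices solving \eqref{slag} with the same $\Theta$, and put $\mu_i=B_{ii}$. Assume that either \emph{(i)} $A,B\ge0$, or \emph{(ii)} $\Theta\ge(n-2)\pi/2$. If $\ep\ge0$ and
$$
\arctan\lambda_1-\arctan\mu_1\ge(n-1)\ep,
$$
then
$$
\sum_{i\ge2}\frac{\mu_i-\lambda_i-\ep}{1+\lambda_i^2}\ge0.
$$
\end{lemma}

\begin{proof}
If $\beta_j$ are the eigenvalues of $B$, then $\mu_i=\sum_jO_{ij}^2\beta_j$ for an orthogonal matrix $O$. Since $(O_{ij}^2)$ is doubly stochastic, Birkhoff's theorem makes $\mu$ a convex combination of permutations of $\beta$. Hence $f(\mu)\ge\Theta=f(\lambda)$. This follows from the concavity of $\arctan$ on $[0,\infty)$ in case (i), and from Lemma \ref{lem:convex} in case (ii). Therefore
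\begin{equation}\label{gain}
\sum_{i\ge2}(\arctan\mu_i-\arctan\lambda_i)\ge(n-1)\ep.
\end{equation}

\noindent
\textbf{Case (i).} By concavity, $\arctan\mu_i-\arctan\lambda_i\le(\mu_i-\lambda_i)/(1+\lambda_i^2)$. Also $\ep\ge\ep/(1+\lambda_i^2)$. Insert both in \eqref{gain}.

\smallskip
\noindent
\textbf{Case (ii).} Let $\nu=(\lambda_1,\mu_2-\ep,\dots,\mu_n-\ep)$. Since $\arctan$ is $1$-Lipschitz, \eqref{gain} gives $f(\nu)\ge\Theta$. By Lemma \ref{lem:convex}, $f(\lambda+s(\nu-\lambda))\ge\Theta=f(\lambda)$ for $0\le s\le1$. The derivative at $s=0$ is thus nonnegative, and it equals the sum in the conclusion.
\end{proof}

\noindent
\textbf{5. The weak Harnack inequality.} For Theorem \ref{thm:semi} only, we quote the Krylov-Safonov inequality \cite[Theorem 9.22]{GT}. Suppose $W\in C^2(\ov{B_1})$ is nonnegative and $b^{kl}W_{kl}\le0$ in $B_1$, where the symmetric matrix $b$ has eigenvalues in $[\theta,1/\theta]$ for some $\theta>0$. Then there are $p,C>0$, depending only on $n$ and $\theta$, such that
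\begin{equation}\label{harnack}
\int_{B_{1/2}}W^p\le C\,\Big(\inf_{B_{1/2}}W\Big)^p.
\end{equation}

\section{Two-point inequality for convex solutions or large phases}

We fix the constants and the profile in \eqref{Psi} as
$$
t=4L,\qquad N=34nt,\qquad\Lambda=te^{NL},\qquad\omega(r)=\frac1N\log(1+N\Lambda r).
$$
For $r\ge0$, we have
\begin{equation}\label{omega}
\omega'=\Lambda e^{-N\omega},\qquad\omega''=-N(\omega')^2,\qquad r\omega'\le\omega\le\Lambda r,\qquad Nr\omega'<1.
\end{equation}

\begin{prop}\label{prop:two}
Let $u$ be a smooth solution of \eqref{slag} on $B_2$. If $u$ is convex or $\Theta\ge(n-2)\pi/2$, then $\Psi\le0$ on $\ov{B_1}\times\ov{B_1}$.
\end{prop}

\begin{proof}
Suppose instead that $\Psi$ has a positive maximum at $(x,y)$. Then $r=|y-x|>0$, since $\Psi$ vanishes on the diagonal. Put $\kappa=\omega'(r)$.

\medskip
\noindent
\textbf{Step 1: the maximum is interior.} The Taylor remainder in \eqref{Psi} is at most $Lr$, so $\omega(r)+t|y|^2<L$. With \eqref{omega}, this gives
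\begin{equation}\label{loc}
|y|<\frac12,\qquad\kappa>\Lambda e^{-NL}=t>1,\qquad r\le\frac{\omega(r)}{\kappa}<\frac14.
\end{equation}
In particular, $x$ and $y$ both lie in the open ball $B_1$.

\medskip
\noindent
\textbf{Step 2: the chord is an eigenvector.} The equation $D_x\Psi=0$ reads
$$
D^2u(x)(y-x)=\big(\omega(r)+r\kappa+t|y|^2\big)\frac{y-x}{r}.
$$
After a rotation about the origin, we may therefore assume that $y-x=re_1$ and $D^2u(x)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Since $\omega(r)\ge r\kappa$,
\begin{equation}\label{lam}
\lambda_1\ge2\kappa+\frac{t|y|^2}{r}.
\end{equation}
Write $\mu_i=u_{ii}(y)$. The matrix $D^2u(y)$ need not be diagonal.

\medskip
\noindent
\textbf{Step 3: three second variations.} The functions
$$
\Psi(x+se_1,y),\qquad\Psi(x+se_i,y+se_i)\quad(i\ge2),\qquad\Psi(x,y+se_1)
$$
have nonpositive second derivatives at $s=0$. Along them the distance between the two points is $r-s$, $r$, and $r+s$. Using $(r\omega)''=2\kappa-N\kappa^2r$, we obtain in turn
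\begin{align}
r\,u_{111}(x)&\ge\lambda_1-2\kappa+N\kappa^2r,\label{v1}\\
r\,u_{1ii}(x)&\ge\mu_i-\lambda_i-2tr\qquad(i\ge2),\label{v2}\\
\mu_1&\le2\kappa-N\kappa^2r+4ty_1+2tr.\label{v3}
\end{align}
By \eqref{lam} and \eqref{v1}, $u_{111}(x)>0$. So \eqref{v2} and the linearized equation \eqref{lin} at $x$ give
\begin{equation}\label{neg}
\sum_{i\ge2}\frac{\mu_i-\lambda_i-2tr}{1+\lambda_i^2}\le-\frac{r\,u_{111}(x)}{1+\lambda_1^2}<0.
\end{equation}

\medskip
\noindent
\textbf{Step 4: the angle drops along the chord.} Set
$$
m=2\kappa+4ty_1-4tr,\qquad d=(N\kappa^2-6t)r.
$$
Since $|y|^2\ge4ry_1-4r^2$, inequalities \eqref{lam} and \eqref{v3} give
$$
\lambda_1\ge m,\qquad\mu_1\le m-d.
$$
By \eqref{loc}, we have $|4ty_1|<2\kappa$ and $0<4tr<\kappa$, so $-\kappa<m<4\kappa$. Since $\kappa>1$ and $Nr\kappa<1$, we also have $0<(N-6t)\kappa^2r\le d<\kappa$. Thus $[m-d,m]\subset[-4\kappa,4\kappa]$, where the slope of $\arctan$ is at least $1/(17\kappa^2)$. Hence
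$$
\arctan\lambda_1-\arctan\mu_1\ge\frac{d}{17\kappa^2}\ge\frac{(34n-6)\,tr}{17}\ge(n-1)\,2tr.
$$
Lemma \ref{lem:transfer}, applied to $A=D^2u(x)$, $B=D^2u(y)$ and $\ep=2tr$, now contradicts \eqref{neg}.
\end{proof}

\section{Harnack inequality for semiconvex solutions}

This section serves only Theorem \ref{thm:semi}, and its tools are known. The change of variables is a form of the Lewy rotation, used for \eqref{slag} in \cite{Y02,CWY09}. Shankar-Yuan \cite{SY20} combined such a transform with a Jacobi inequality for semiconvex solutions of $\sigma_2=1$.

\begin{prop}\label{prop:harnack}
Let $u$ be a smooth solution of \eqref{slag} on $B_2$ with $D^2u\ge-KI$, and let $w>0$ be smooth with $\Delta_gw\le0$. Then there are $p,C>0$, depending only on $n,L,K$, such that
$$
\int_{B_{1/4}}w^p\,dx\le C\,w(0)^p.
$$
\end{prop}

\begin{proof}
\textbf{Step 1: harmonic coordinates.} The function
\begin{equation}\label{v}
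v=u-Du(0)\cdot x+K|x|^2/2
\end{equation}
is convex, and $|Dv|\le L+K$ on $B_1$. Let
$$
z(x)=x+\delta\,Dv(x),\qquad\delta=\frac1{4(L+K)}.
$$
Then $z(0)=0$, the matrix $Dz$ is symmetric with $Dz\ge I$, and $|z(x)-z(x')|\ge|x-x'|$. So $z$ is a diffeomorphism of $B_2$ onto an open set. As $z(\pd B_1)$ misses $B_1$, we have $B_1\subset z(B_1)$. As $|z-x|\le1/4$ on $B_1$, we have $z(B_{1/4})\subset B_{1/2}$.

\medskip
\noindent
\textbf{Step 2: uniform ellipticity.} Write $w=W\circ z$. Since $g^{ij}\pd_{ij}z=0$, we get $b^{kl}W_{kl}=\Delta_gw\le0$, where $b=Dz\,g^{-1}Dz$. The eigenvalues of $b$ are
$$
\frac{\big(1+\delta(\lambda_i+K)\big)^2}{1+\lambda_i^2},\qquad\lambda_i\ge-K.
$$
They lie between two positive constants depending only on $L$ and $K$. By $\det Dz\ge1$ and \eqref{harnack},
\[
\int_{B_{1/4}}w^p\,dx\le\int_{B_{1/2}}W^p\,dz\le C\,W(0)^p=C\,w(0)^p.\qedhere
\]
\end{proof}

\section{Proof of the Theorems}

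\textbf{Theorems \ref{thm:convex} and \ref{thm:crit}.} Apply Proposition \ref{prop:two} with $y=0$ and $x=re$, where $e$ is a unit vector. As $r\to0$,
$$
\tfrac12r^2u_{ee}(0)+o(r^2)=u(0)-u(x)+Du(x)\cdot x\le r\,\omega(r)\le\Lambda r^2.
$$
Hence every eigenvalue of $D^2u(0)$ is at most $2\Lambda=8L\exp(136\,nL^2)$. Any two eigenvalues have a nonnegative sum, by the convexity of $u$ or by Lemma \ref{lem:convex}. So every eigenvalue is also at least $-2\Lambda$. This is \eqref{est}. \qed

\medskip
\noindent
\textbf{Theorem \ref{thm:semi}.} The Jacobi inequality says that $w=1/a(D^2u)$ satisfies $\Delta_gw\le0$. For the convex function $v$ in \eqref{v}, the divergence theorem gives
$$
\int_{B_{1/4}}\Delta v\le(L+K)\,|\pd B_{1/4}|=4n(L+K)\,|B_{1/4}|.
$$
So $\Delta v\le8n(L+K)$ on at least half of $B_{1/4}$, by measure. On that set, $-KI\le D^2u\le8n(L+K)I$, and therefore $w\ge c(n,L,K,a)>0$. Proposition \ref{prop:harnack} now bounds $w(0)$ from below, that is, $a(D^2u(0))\le C(n,L,K,a)$. Since $a$ is proper, this bounds $|D^2u(0)|$. \qed

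\end{document}
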